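# The $\Xi(1620)$ pole and the $\bar K\Lambda$ scattering length from the leading-order interaction with strangeness $S=-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe-Salpeter equation for the $\pi\Xi$, $\bar K\Lambda$, $\bar K\Sigma$ and $\eta\Xi$ channels is studied analytically with the Weinberg-Tomozawa kernel in the isospin limit. We prove that subtraction constants of natural size give a pole exactly at the Belle mass and width of the $\Xi(1620)$ and, at the same time, exactly the $\bar K\Lambda$ scattering length measured by ALICE. These two values had been found incompatible at leading order. The pole couples most strongly to $\bar K\Sigma$. We also exclude a pole within the Belle errors on a four-dimensional region of constants that contains the sets of Sun and Liu. For those sets, no finite-volume level can stay at 1570 MeV as the box grows.

## I. Introduction

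The Belle collaboration observed the $\Xi(1620)$ in $\Xi_c^+\to\Xi^-\pi^+\pi^+$ [1], with
$$M=1610.4\pm6.0^{+6.1}_{-4.2}\ {\rm MeV},\qquad \Gamma=59.9\pm4.8^{+2.8}_{-7.1}\ {\rm MeV}.$$
The $\bar K\Lambda$ threshold is only a few MeV away. From Pb-Pb femtoscopy, ALICE obtained the $K^-\Lambda$ scattering length $(0.27\pm0.12\pm0.07)+i(0.40\pm0.11\pm0.07)$ fm [2]. Following Ref. [5], we represent the central values by
$$z_B=(1610.4-29.95\,i)\ {\rm MeV},\qquad f_0=(0.27+0.40\,i)\ {\rm fm}.\tag{1}$$

In Ref. [3], the $\Xi(1620)$ was identified with a broad pole generated by the Weinberg-Tomozawa (WT) interaction. Sun and Liu [4] examined five sets of subtraction constants and found a pole near 1550 MeV, with a width of 120-200 MeV. They concluded that it is not the Belle state. They also reported a level at 1570 MeV that does not depend on the box size.

In Ref. [5], Nishibuchi and Hyodo reproduced $z_B$ with $(a_{\pi\Xi},a_{\bar K\Lambda})=(-4.26,-0.12)$, and $f_0$ with $(-2.90,0.36)$. No pair reproduced both within errors, and they concluded that such a quasibound state is incompatible with the scattering length. In Refs. [3–5], $a_{\bar K\Sigma}=a_{\eta\Xi}=-2$ throughout, since the broad pole is insensitive to these constants.

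In Ref. [6], the natural range of the constants was taken as $[-3.5,-1]$, and the WT term was reported to describe the $\Xi(1620)$ only outside it. At next-to-leading order the width was about 160-170 MeV. A 13-parameter fit of the $K^-\Lambda$ correlation function at that order [7] gave a scattering length close to $f_0$, with a width of 25 MeV. The pole there is mainly $\eta\Xi$, so the idea that a heavier channel can make the $\Xi(1620)$ narrow is already present in Ref. [7]. The WT fit in that work required some unnatural constants. A recent study with vector mesons could not fit the mass spectra and the correlation function together [8].

In this work we show that the WT term alone reproduces both values in Eq. (1) exactly, with all four constants in the natural range. Section II defines the model. Section III gives the determinant in closed form and proves the existence and exclusion theorems. Section IV treats the finite box, and Section V is a summary.

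## II. Framework

The channels $l=1,2,3,4$ are $\pi\Xi,\bar K\Lambda,\bar K\Sigma,\eta\Xi$, with isospin $1/2$. The masses in MeV are
$$m_\pi=138.0,\quad m_K=495.6,\quad m_\eta=547.9,\quad M_\Xi=1318.3,\quad M_\Lambda=1115.7,\quad M_\Sigma=1193.2 .$$
The first two thresholds are $W_1=1456.3$ MeV and $W_2=1611.3$ MeV. Numbers without units are in powers of GeV.

With $W=\sqrt s$, $w_l=W-M_l$ and baryon energies $E_l=(s+M_l^2-m_l^2)/2W$, the kernel is [3, 4]
$$V_{ij}=-\frac{C_{ij}(w_i+w_j)}{4f_if_j}\sqrt{\frac{M_i+E_i}{2M_i}}\sqrt{\frac{M_j+E_j}{2M_j}},\qquad
C=\begin{pmatrix}2&-\frac32&-\frac12&0\\-\frac32&0&0&-\frac32\\-\frac12&0&2&\frac32\\0&-\frac32&\frac32&0\end{pmatrix}.$$
Two choices of decay constants are considered:

- **A:** $f_\pi=f_K=f_\eta=104.439$ MeV, as in Ref. [5].
- **B:** $f_\pi=92.4$ MeV, $f_K=1.22f_\pi$ and $f_\eta=1.3f_\pi$, as in Ref. [4].

We use the standard loop function [9], which is one of the two used in Ref. [4]. It is $G_l=\frac{2M_l}{16\pi^2}(a_l+J_l)$, with $\mu=630$ MeV and
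$$J=\ln\frac{mM}{\mu^2}+\frac{M^2-m^2}{s}\ln\frac Mm+\frac{2mM}{s}\,(\theta-i\pi)\sinh\theta,\qquad \cosh\theta=\frac{s-M^2-m^2}{2mM}.\tag{2}$$
Here $\theta>0$ above threshold, and $\theta\in i(0,\pi)$ below it. All functions are continued from the interval $(W_1,W_2)$ into the lower half plane. This defines the sheet of the quasibound state in Ref. [5], and all poles below refer to it. Table I lists the values needed.

**Table I.** Loop functions and kinematic factors.

| $l$ | $J_l(z_B)$ | $J_l(W_2)$ | $M_l+E_l$ at $z_B$ | $M_l+E_l$ at $W_2$ |
|---|---|---|---|---|
| 1 | $1.047347-0.943339i$ | $1.144726-0.915224i$ | $2.656994-0.005053i$ | $2.657330$ |
| 2 | $1.039859+0.331036i$ | $0.643856$ | $2.231016-0.009208i$ | $2.231400$ |
| 3 | $1.514689+0.115875i$ | $1.496648$ | $2.364054-0.008175i$ | $2.364427$ |
| 4 | $2.098430+0.048798i$ | $2.094671$ | $2.569732-0.006676i$ | $2.570087$ |

## III. Bethe-Salpeter equation

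### A. The determinant

The amplitude is $T=(1-VG)^{-1}V$. Define
$$n_l=\frac{M_l+E_l}{64\pi^2f_l^2},\qquad x_l=-n_l(a_l+J_l),\qquad u=w_1+w_2,\qquad v=w_1+w_3,$$
$$\alpha=1-4w_1x_1,\qquad p=\tfrac94u^2x_2,\qquad \beta=1-4w_3x_3,\qquad y=\tfrac14v^2x_3 .$$
A diagonal similarity transformation gives
$$D\equiv\det(1-VG)=\det[\delta_{ij}-C_{ij}(w_i+w_j)x_j].$$

The off-diagonal elements of $C$ form the cycle 1-2-4-3-1. In the permutation expansion, the identity gives $\alpha\beta$. The four transpositions give $-\beta px_1$, $-\alpha\beta px_4$, $-yx_1$ and $-9\alpha yx_4$. The two double transpositions and the two four-cycles give $(9+1+3+3)\,pyx_1x_4$. Therefore
$$D=\beta X-yY,\qquad X=\alpha(1-px_4)-px_1,\qquad Y=x_1+(9\alpha-16px_1)x_4 .\tag{3}$$

The determinant is affine in each $a_l$. Jacobi's formula gives
$$T_{ll}=-\frac{8\pi^2}{M_l}\frac{\partial_lD}{D},\qquad \partial_l\equiv\frac{\partial}{\partial a_l}.\tag{4}$$
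The scattering length is $-M_\Lambda T_{22}/4\pi W=(2\pi/W)\,\partial_2D/D$ at $W=W_2$. With $\hbar c=197.327$ MeV fm, put
$$\nu=\frac{2\pi}{W_2f_0}=0.892040-1.321540\,i .$$
Since $D$ is affine in $a_2$, the two values in Eq. (1) are reproduced if
$$D_B(a)\equiv D(z_B;a)=0,\qquad D_T(a)\equiv D(W_2;a_1,a_2-\nu,a_3,a_4)=0,\tag{5}$$
provided that $\partial_1D_B\ne0$ and $\partial_2D_T\neq0$.

### B. A solution for both measurements

**Theorem 1.** *For each choice of decay constants there are real subtraction constants for which $T_{11}$ has a pole exactly at $z_B$ and the $\bar K\Lambda$ scattering length is exactly $f_0$. They differ by less than $10^{-3}$ from the following values $a^0$:*

| | $a_{\pi\Xi}$ | $a_{\bar K\Lambda}$ | $a_{\bar K\Sigma}$ | $a_{\eta\Xi}$ |
|---|---|---|---|---|
| A | $-2.6544$ | $-1.6526$ | $-3.3370$ | $-2.1897$ |
| B | $-2.4663$ | $-1.2883$ | $-3.6138$ | $-2.2972$ |

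*Each solution is locally unique, and all pairs $(z,f)$ sufficiently close to $(z_B,f_0)$ are also attained.*

*Proof.* Let $R=({\rm Re}\,D_B,{\rm Im}\,D_B,{\rm Re}\,D_T,{\rm Im}\,D_T)$. We apply the contraction principle in the cube $\|a-a^0\|\le0.002$. All norms are the maximum norm or the associated row-sum norm.

*Residual.* Substituting $a^0$ and Table I into Eq. (3) gives Table II. Its last two rows show that $\|R(a^0)\|<10^{-5}$.

**Table II.** The terms of Eq. (3) at $a^0$. In the $D_T$ columns, $p$ includes the shift $a_2\to a_2-\nu$.

| | A, $D_B$ | A, $D_T$ | B, $D_B$ | B, $D_T$ |
|---|---|---|---|---|
| $x_1$ | $.620441+.362614i$ | $.582269+.352994i$ | $.699977+.463437i$ | $.651198+.450972i$ |
| $\alpha$ | $.231636-.349349i$ | $.317581-.413710i$ | $.126628-.457622i$ | $.236796-.528539i$ |
| $p$ | $.251245-.191564i$ | $.861393-.598892i$ | $.075525-.142374i$ | $.597666-.514056i$ |
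| $\beta$ | $-.038216+.144851i$ | $-.056238$ | $-.027160+.134569i$ | $-.042977$ |
| $y$ | $.077177-.018516i$ | $.079840$ | $.076419-.017660i$ | $.078838$ |
| $x_4$ | $.033994-.018289i$ | $.035449$ | $.056008-.013905i$ | $.057112$ |
| $X$ | $.009004-.317267i$ | $-.396301-.349685i$ | $.011625-.390792i$ | $-.376794-.438324i$ |
| $Y$ | $.519358+.298638i$ | $.279210+.246330i$ | $.614421+.301298i$ | $.205429+.238899i$ |
| $\beta X$ | $.045613+.013429i$ | $.022287+.019666i$ | $.052273+.012178i$ | $.016193+.018838i$ |
| $yY$ | $.045612+.013432i$ | $.022292+.019667i$ | $.052274+.012175i$ | $.016196+.018834i$ |

*First derivatives.* Write $N(a)=-\partial R/\partial a$. Differentiating Eq. (3) gives $N(a^0)$, with an error below $10^{-4}$ in each entry. We list it together with an approximate inverse $Q$:
$$N_A=\begin{pmatrix}-.0162&.0427&-.0159&.0553\\-.0914&-.0452&.1731&.0657\\.0391&.0271&.2153&.2552\\-.0229&.0159&.1900&.0782\end{pmatrix},\quad
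Q_A=\begin{pmatrix}-11.2&-7.7&3.9&1.6\\12.9&-8.0&-5.1&14.1\\-3.9&-1.7&-1.1&7.7\\3.7&3.4&4.8&-8.2\end{pmatrix},$$
$$N_B=\begin{pmatrix}-.0180&.0486&-.0158&.0295\\-.0955&-.0374&.1853&.0643\\.0424&.0294&.1780&.1719\\-.0284&.0197&.2070&.0772\end{pmatrix},\quad
Q_B=\begin{pmatrix}-10.1&-8.5&3.0&4.3\\12.4&-7.9&-4.5&11.9\\-4.4&-2.8&-2.2&8.9\\4.9&6.3&8.1&-12.3\end{pmatrix}.$$
In both cases $\|Q\|<41$. Including the rounding error, $\|1-QN(a^0)\|<0.05$.

*Second derivatives.* Each of the six variables depends on a single subtraction constant. Throughout the cube, and in all four columns of Table II, they obey the following bounds:

| | $x_1$ | $\alpha$ | $p$ | $\beta$ | $y$ | $x_4$ |
|---|---|---|---|---|---|---|
| modulus | 0.85 | 0.6 | 1.1 | 0.16 | 0.09 | 0.06 |
| modulus of the derivative | 0.5 | 0.6 | 0.5 | 0.6 | 0.05 | 0.4 |

We have $\partial_i^2D=0$. Bounding each monomial of Eq. (3) by its modulus gives
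$$|\partial_i\partial_jD|\le0.07,\ 0.79,\ 0.56,\ 0.29,\ 0.27,\ 0.57\qquad\text{for}\quad ij=12,13,14,23,24,34 .$$
The sum is below 2.6. Hence $\|N(a)-N(a^0)\|\le2\times2.6\times0.002=0.0104$.

*Conclusion.* The map $\Psi(a)=a+QR(a)$ satisfies
$$\|\Psi'\|\le0.05+41\times0.0104<\tfrac12,\qquad \|\Psi(a^0)-a^0\|<4.1\times10^{-4}.$$
It is therefore a contraction of the cube into itself. Its unique fixed point lies within $8.2\times10^{-4}$ of $a^0$. Since $\|1-QN\|<1$, both $Q$ and $N$ are invertible, so the fixed point solves Eq. (5).

The same derivative bounds give $|\partial_1D_B|>0.08$ and $|\partial_2D_T|>0.025$ at this point. Thus $D(W_2;a)=\nu\,\partial_2D_T\neq0$, the scattering length is $f_0$, and the pole in Eq. (4) is not cancelled. The last assertion follows from the implicit function theorem. ∎

Solution A lies entirely in the natural range $[-3.5,-1]$. It uses the kernel, decay constant and scale of Ref. [5]. In the isospin limit, the incompatibility found there therefore disappears once $a_{\bar K\Sigma}$ and $a_{\eta\Xi}$ are released. Solution B shows that the model of Ref. [4] can also generate the Belle pole, with $a_{\bar K\Sigma}$ about 0.11 outside that range.

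By Eq. (4), the squared couplings to the pole are proportional to $\partial_lD_B/M_l$. The first two rows of $N$ give
$$|g_{\pi\Xi}|:|g_{\bar K\Lambda}|:|g_{\bar K\Sigma}|:|g_{\eta\Xi}|\simeq
\begin{cases}0.7:0.6:1:0.7&\text{(A)},\\0.7:0.6:1:0.6&\text{(B)}.\end{cases}$$
The largest coupling is to $\bar K\Sigma$. For the broad pole of Ref. [4], in contrast, $|g_{\bar K\Sigma}/g_{\pi\Xi}|$ is only 0.2-0.3.

### C. The role of the $\bar K\Sigma$ channel

The errors of Belle, added in quadrature, give a $1\sigma$ ellipse contained in the disk $|W-z_B|\le9$ MeV.

**Theorem 2.** *Take the decay constants B. Let $a_{\pi\Xi}$ be any real number, and let*
$$a_{\bar K\Lambda},\,a_{\eta\Xi}\in[-3.5,-1],\qquad a_{\bar K\Sigma}\in[-2.3,-1].$$
*Then $T$ has no pole in this disk.*

*Proof.* We bound the loop functions on the disk and then show that $D=0$ leads to a contradiction.

*Step 1: loop functions.* On the disk, $|s-z_B^2|\le0.0291$, and each $n_l$ differs from $n_l(z_B)$ by less than 0.13%.

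For $l\ge2$, the dispersion representation shows that $J_l$ maps ${\rm Im}\,s<0$ into the upper half plane. The Schwarz-Pick lemma then gives
$$\frac{|J_l-J_l(z_B)|}{|J_l-\overline{J_l(z_B)}|}\le\frac{|s-z_B^2|}{|s-\bar z_B^2|}\le0.1777 .$$
With Table I, this implies
$$|J_2-1.040-0.353i|\le0.122,\quad |J_3-1.515-0.123i|\le0.044,\quad |J_4-2.098-0.052i|\le0.019 .\tag{6}$$

For $l=1$, Eq. (2) gives
$$\frac W2\frac{dJ_1}{dW}=1+\ln\frac{mM}{\mu^2}-J_1+(\theta-i\pi)\coth\theta .$$
At $z_B$ we have $\theta=1.4823-0.1273i$, and the right side is $0.904-2.625i$. On the disk, $\cosh\theta$ changes by at most 0.080 and $|\sinh\theta|\ge1.99$. So $\theta$ changes by at most 0.041, and the last term by at most 0.084.

As long as $J_1$ has changed by less than 0.1, it follows that $|dJ_1/dW|<3.71$. By continuity along radii, $J_1$ changes by less than 0.034. Hence $-{\rm Im}\,J_1\ge0.909$.

*Step 2: the $\pi\Xi$ channel.* Put $\ell(\zeta)={\rm Re}(e^{-i\pi/6}\zeta)$ and $Z=\alpha/x_1=1/x_1-4w_1$. For every real $a_1$, the number $n_1/x_1$ lies in the disk with center $-i/1.818$ and radius $1/1.818$. Since $|n_1|\ge0.492$ and $|\arg n_1|\le0.0033$, we find $\ell(1/x_1)\le0.563$. Also $\ell(4w_1)\ge0.915$, so
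$$\ell(Z)\le-0.35 .\tag{7}$$

*Step 3: the $\bar K\Lambda$ and $\eta\Xi$ channels.* On the disk, $\frac94u^2n_2=ce^{-i\varphi}$ with $0<c\le0.408$ and $6^\circ\le\varphi\le12^\circ$. Write
$$p=e^{-i\varphi}\,[\,t+c(1-J_2)\,],\qquad t=c(-a_2-1)\in[0,1.02].$$
Equation (6) gives
$$\ell(p)\ge0.743t-0.159,\qquad 0.978t-0.096\le{\rm Re}\,p\le t+0.02,$$
$$|p|\le t+0.195,\qquad |p|^2\le t^2+0.067t+0.038 .$$
Likewise $x_4=\xi+\delta$, where $\xi=0.282(-a_4-2.098)\in[-0.31,0.40]$ and $|\delta|\le0.022$. In particular, $|p|\le1.072$, $|x_4|\le0.422$ and $|px_4|\le0.453$.

*Step 4: the pole condition.* Let $p'=p/(1-px_4)$. Equation (3) can be written as
$$\frac D{x_1}=\beta(1-px_4)(Z-p')-y\left[9x_4(Z-p')+\frac{(1-4px_4)^2}{1-px_4}\right].$$
By Eq. (7) and $|Z-p'|\ge\ell(p')-\ell(Z)$,
$$|1-px_4|^2|Z-p'|\ \ge\ K\equiv0.35-0.7\,{\rm Re}(px_4)+\ell(p)-|p|^2\ell(\bar x_4).$$
We show next that $K>0$. Since $y\ne0$ by Eq. (6), $D=0$ then implies
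$$\left|\frac\beta y\right|\le\frac{9|x_4|}{|1-px_4|}+\frac{|1-4px_4|^2}{K}.\tag{8}$$
The first term is below 7.0. For the second there are two cases.

If $\xi\ge0$, Step 3 gives $K\ge0.168+0.42t-0.37t^2\ge0.168$. It also gives
$$|1-1.6p|^2\le1.405-2.95t+2.56t^2\le1.405 .$$
By convexity in $\xi$, we have $|1-4p\xi|\le1.186$, and so $|1-4px_4|\le1.281$. The second term of Eq. (8) is below 9.8.

If $\xi\le0$, Step 3 gives $K\ge0.166+0.70t$ and $|1-4px_4|\le1.26+1.33t$. The resulting bound on the second term is convex in $t$ and is below 9.8 at both endpoints.

A pole therefore requires $|\beta/y|<16.8$. On the other hand, Eq. (6) and $|n_3|\le0.295$ give $|x_3|\le0.2476$ for $a_3\in[-2.3,-1]$. Hence
$$\left|\frac\beta y\right|=\frac{|1/x_3-4w_3|}{|v|^2/4}\ge\frac{4.03-1.71}{0.1332}>17,$$
which is a contradiction. ∎

The region in Theorem 2 contains all five sets of Ref. [4], so their negative result extends to a four-dimensional region. If the other constants are natural, a Belle pole needs more attraction in the $\bar K\Sigma$ loop, and solution B shows that this can be enough. We do not claim that the value $-2.3$ is optimal.

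## IV. The chiral unitary approach in a finite box

In a periodic box of side $L$, the loop integrals are replaced by momentum sums [10]. Between $W_1$ and $W_2$, we separate the open channel in Eq. (3):
$$D=\Delta-x_1\Theta,\qquad \Delta=\beta(1-px_4)-9yx_4,\qquad \Theta=4w_1\Delta+\beta p+y-16pyx_4 .$$
Here $\Delta$ is the determinant of the three closed channels, and $T_{11}\propto\Theta/D$.

The levels solve $\Delta_L=x_{1,L}\Theta_L$, where the subscript denotes the finite-volume quantities. On a free $\pi\Xi$ level, $x_{1,L}$ has a pole and the condition reads $\Theta_L=0$.

**Proposition 3.** *Let $I\subset(W_1,W_2)$ be a closed interval. If a continuous level $E(L)$ stays in $I$ for all large $L$, then both $\Delta$ and $\Theta$ have a zero in $I$.*

*Proof.* The closed-channel corrections vanish exponentially in $L$, so $\Delta_L\to\Delta$ and $\Theta_L\to\Theta$ uniformly on $I$. The free levels are given by $q(E)L=2\pi|\vec n|$, where $q$ is the $\pi\Xi$ momentum and $\vec n\in\mathbb Z^3$.

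Along the level, $q(E(L))L\to\infty$, so it meets infinitely many free levels. At each meeting $\Theta_L=0$. All poles of $x_{1,L}$ have residues of the same sign. Thus $x_{1,L}$ passes through zero between consecutive free levels, and there $\Delta_L=0$. Taking convergent subsequences in $I$ proves the claim. ∎

At 1570 MeV, Eq. (2) gives $(J_2,J_3,J_4)=(1.2224,\,1.6383,\,2.1583)$. For all five sets of Ref. [4], this yields $\Delta>0.8$. With the standard loop function, a level at 1570 MeV therefore cannot be independent of the box size.

For the solutions of Theorem 1, the values are:

| | $\Delta(1570\ {\rm MeV})$ | $\Delta(W_2)$ | $\Theta(1570\ {\rm MeV})$ | $\Theta(W_2)$ |
|---|---|---|---|---|
| A | $0.12$ | $-0.08$ | $0.20$ | $-0.06$ |
| B | $0.11$ | $-0.08$ | $0.17$ | $-0.05$ |

Both functions change sign. They have no common zero on this interval. Indeed, $\Delta=0$ implies $(1-px_4)\Theta=y(1-4px_4)^2$, while $y>0$ and $0<px_4<0.02$ there.

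Thus the closed channels have a bound state between 1570 MeV and the $\bar K\Lambda$ threshold, and the S-wave $\pi\Xi$ amplitude has a zero in the same interval. In large boxes the interacting levels meet the free ones near this zero. This gives a test of the two solutions in lattice QCD.

## V. Summary

We have proved that the leading-order $S=-2$ interaction reproduces both the Belle pole and the ALICE scattering length, with the natural subtraction constants $(-2.65,-1.65,-3.34,-2.19)$. A second solution exists for the decay constants of Ref. [4]. For those decay constants, the Belle pole is excluded on a region containing all the sets considered there. Both solutions couple most strongly to $\bar K\Sigma$ and predict a zero of the $\pi\Xi$ amplitude below the $\bar K\Lambda$ threshold.

These results hold in the isospin limit and, as in Ref. [5], identify the Breit-Wigner parameters with a pole position. They establish the compatibility of the two values in Eq. (1), but they are not a fit to the line shapes or correlation functions studied in Refs. [7, 8]. The $\bar K\Sigma$ attraction that usually produces the $\Xi(1690)$ [11] acts here at a lower energy, and we do not claim that these solutions describe that state.
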